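# Counting minimal pencils by syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract** - *Let $C$ be any smooth curve of genus $g\ge 6$ and gonality $k$, embedded in $\mathbb P^r$ by a complete linear series of degree at least $2g+k+1$. We prove that if $C$ has $m<\infty$ pencils of degree $k$, counted with multiplicity, then its last linear Betti number is $m(r-k)$. The degree bound is sharp. As a consequence, the analogue of Schreyer's conjecture holds in this range for every curve.*

## Introduction

Let $C$ be a smooth complex projective curve of genus $g$ and gonality $k$, and let $L$ be a line bundle of degree $d\ge 2g$. Put $r=d-g$ and $\kappa_{p,q}=\dim K_{p,q}(C,L)$. The gonality conjecture of Green and Lazarsfeld says that the linear strand ends with $\kappa_{r-k,1}$ when $d$ is large. It was proved by L. Ein and R. Lazarsfeld [EL2], and for $d\ge 2g+k$ by W. Niu and J. Park [NP].

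The values of the Betti numbers are asked for in [EL1], Problem 7.3. By [EL2], $\kappa_{r-k,1}$ is a polynomial in $d$ for $d\gg0$, but no range is given there. M. Kemeny [K1] computed it for a general curve of non-maximal gonality. J. Lee, L. Li and J. Park [LLP] computed the Betti table for $d\ge 4g-3$ when the varieties of pencils have the expected dimension, and they point out that an effective range was not known in general.

The expected answer comes from scrolls. If $d\ge 2g+k-1$, the divisors of a pencil $A$ of degree $k$ sweep out a rational normal scroll $X_A\subset\mathbb P^r$ of codimension $r-k$. This gives a subspace $K_{r-k,1}(X_A)\subset K_{r-k,1}(C,L)$ of dimension $r-k$ (see [S]). For canonical curves with a unique reduced minimal pencil, Schreyer's conjecture predicts, under a condition on the Clifford index, that the scroll accounts for all the last linear syzygies. See [FK], and [K2] for several pencils.

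We treat curves with no generality assumption. Let $W=W^1_k(C)$, with its determinantal scheme structure, and let $\theta$ be the theta class. By [FHL], $\dim W\le1$.

**Theorem.** *Assume $k\le g-2$, which is automatic for $g\ge6$.*

*(a) Let $W$ be finite of length $m$. If $d\ge 2g+k+1$, or if $L$ is general of degree $d\ge 2g$, then*
$$\kappa_{r-k,1}=m\,(r-k).$$

*(b) If $W$ is finite and reduced and $d\ge 2g+k+1$, then*
$$K_{r-k,1}(C,L)=\bigoplus_{A\in W}K_{r-k,1}(X_A).$$

*(c) If $\dim W=1$ and $d\ge 2g+k+2$, then*
$$\kappa_{r-k,1}\ \ge\ (r-k)\Big(\chi(\mathcal O_W)+\frac{r+1}{k}\,\theta\cdot [W]\Big).$$
*Equality holds for $d\gg0$, and already for $d\ge 2g^2$ if $W$ is smooth.*

**Corollary.** *Let $k\le g-2$ and $d\ge 2g+k+1$. Then $\kappa_{r-k,1}=r-k$ if and only if $W$ is a single reduced point.*

Our results concern only the last entry of the linear strand. We obtain no explicit range for the equality in (c) when $W$ is singular, and we make no claim about the canonical embedding.

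The proof uses a Buchsbaum–Rim complex on a symmetric product, as in D. Agostini [A] and in [LLP]. In those papers the complex is a resolution. Here it usually is not, and the main point is to control its homology along the fibres of the Abel–Jacobi map. The use of a bound on $h^1(L\otimes K_C^{-1})$ as hypothesis comes from [NP].

Section 1 sets up the complex. Section 2 proves (a) and (c). Section 3 proves (b) and the Corollary, shows that the bound is sharp, and compares the formulas with the known cases.

## 1 - Notations and preliminaries

We assume $k\le g-2$ and $d\ge 2g$ throughout, and we set
$$V=H^0(K_C),\quad H=H^0(L),\quad \eta=L\otimes K_C^{-1},\quad e=g-k-1\ge1,\quad j=r-k-1\ge1 .$$

Let $Y$ be the $k$-th symmetric product of $C$, with universal divisor $\mathcal D\subset Y\times C$ and Abel–Jacobi map $u:Y\to \mathrm{Pic}^k(C)$. The letter $\pi$ denotes any projection forgetting a factor $C$. A line bundle $M$ on $C$ gives a line bundle $S_M$ on $Y$, the descent of $M^{\boxtimes k}$. The Künneth formula gives
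$$H^q(Y,S_M)=S^{k-q}H^0(M)\otimes\textstyle\bigwedge^qH^1(M).\tag{1.1}$$
We put $N=\omega_Y\otimes S_\eta$. Since $L$ is nonspecial, $H^0(N)=\bigwedge^kH$ and $H^1(N)=0$.

**Proposition 1.2** (Green, Voisin). *There are natural isomorphisms*
$$K_{r-k,1}(C,L)^*\cong K_{k-1,1}(C,K_C;L)\cong\operatorname{coker}\big(V\otimes H^0(N)\xrightarrow{du^*}H^0(\Omega_Y\otimes N)\big).$$

*Proof.* The first is [G], Theorem 2.c.6. For the second see [V] and [EL2], Lemma 1.1. ⋄

Here $H^0(\Omega_Y\otimes N)$ is the space of Koszul cycles in $\bigwedge^{k-1}H\otimes H^0(K_C\otimes L)$. At a reduced divisor $D=x_1+\dots+x_k$, the $i$-th component of such a section is obtained by evaluating the first factor on $D-x_i$ and the second at $x_i$.

**Definition 1.3.** Let $\mathcal B$ be the Buchsbaum–Rim complex of $du^*:V\otimes\mathcal O_Y\to\Omega_Y$, twisted by $N$ (see [E], A2.6). Its terms are
$$B_0=\Omega_Y\otimes N,\qquad B_1=V\otimes N,\qquad B_{i+2}=\textstyle\bigwedge^{k+1+i}V\otimes S^iT_Y\otimes S_\eta\quad(0\le i\le e),$$
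with $B_i$ in cohomological degree $-i$. The map $B_2\to B_1$ is given by Cramer's rule. We write $\mathcal H_i$ for the homology sheaf at $B_i$.

The sheaves $\mathcal H_i$ are supported on the degeneracy locus $Z=u^{-1}(W)$, which has dimension at most 2.

Let $\mathcal Q=[T_Y\xrightarrow{du}V^*\otimes\mathcal O_Y]$, in degrees $0$ and $1$. As $\bigwedge^{k+1+i}V\cong\bigwedge^{e-i}V^*$, the quotient of $\mathcal B$ by $[B_1\to B_0]$ is $S^e\mathcal Q\otimes S_\eta[e+2]$. Proposition 1.2 therefore gives an exact sequence
$$\mathbb H^{-1}(\mathcal B)\to\mathbb H^{e+1}(S^e\mathcal Q\otimes S_\eta)\to K_{r-k,1}(C,L)^*\to\mathbb H^0(\mathcal B)\to\mathbb H^{e+2}(S^e\mathcal Q\otimes S_\eta).\tag{1.4}$$

Fix a point $x_0\in C$ and a Poincaré bundle $\mathcal L$ which is trivial on $\mathrm{Pic}^k(C)\times\{x_0\}$. Put $\mathcal O(1)=S_{\mathcal O(x_0)}$, so that $\mathcal O(\mathcal D)=u^*\mathcal L\otimes\mathcal O(1)$. The line bundle $\Theta=\det(R\pi_*\mathcal L)^{-1}$ has class $\theta$. We have
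$$\omega_Y=u^*\Theta\otimes\mathcal O(e),\qquad S_\eta=u^*P\otimes\mathcal O(\deg\eta)$$
with $P$ numerically trivial. Hence
$$N=u^*(\Theta\otimes P)\otimes\mathcal O(j+2).\tag{1.5}$$

By minimality of $k$, every $A\in W$ is base point free with $h^0(A)=2$. On a small neighbourhood $\mathcal U$ of $A$, the complex $R\pi_*\mathcal L$ is thus represented by a matrix
$$\mu:\mathcal O^2\to\mathcal O^n,\qquad n=e+2,\qquad \mu(A)=0 .$$
We recall three facts from [ACGH], Chapter IV.

* The $2n$ entries of $\mu$ generate the ideal of $W$.
* The open set $u^{-1}(\mathcal U)$ is the zero scheme in $\mathcal U\times\mathbb P^1$ of $\mathcal O(-1)\to\mathcal O^2\to\mathcal O^n$. It has codimension $n$.
* The derivative of $\mu$ along $W$ is given by the Petri map.

In particular $U=\pi_*(\mathcal L|_{W\times C})$ and $R=R^1\pi_*(\mathcal L|_{W\times C})$ are vector bundles on $W$ of ranks $2$ and $n$, and $Z$ is the bundle of lines in $U$.

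**Lemma 1.6.** *If $d\ge 2g+k+2$, or if $W$ is finite and $d\ge 2g+k+1$, then $h^1(\eta)\le e$.*

*Proof.* Suppose $h^1(\eta)\ge g-k\ge2$. Then $h^0(\eta)\ge\deg\eta-k+1\ge2$, so
$$\operatorname{Cliff}(C)\le 2g-\deg\eta-2h^1(\eta)\le 2k-\deg\eta .$$
The right side is at most $k-4$ in the first case and at most $k-3$ in the second. By Coppens and Martens ([CM], Theorem 2.3 and Corollary 2.3.1), $\operatorname{Cliff}(C)\ge k-3$, and equality forces $W$ to be infinite. This is a contradiction. ⋄

## 2 - The last linear Betti number

We first show that the middle map of (1.4) is an isomorphism.

**Proposition 2.1.** *Suppose that $h^1(\eta)\le e$, or that $\eta$ is general of degree at least 2. Then $\mathbb H^q(S^e\mathcal Q\otimes S_\eta)=0$ for $q>e$. Hence*
$$K_{r-k,1}(C,L)^*\cong\mathbb H^0(\mathcal B).$$

*Proof.* Fix an effective divisor $G$ of large degree on $C$. Then $R\pi_*\mathcal O(\mathcal D)$ is represented by the complex of vector bundles
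$$\mathcal P=\big[\pi_*\mathcal O(\mathcal D+Y\times G)\to\pi_*\mathcal O_{Y\times G}(\mathcal D+Y\times G)\big].$$
The section $1$ is a nowhere vanishing cycle, so it defines a subcomplex $\mathcal O_Y\subset\mathcal P$.

We have $T_Y=\pi_*\mathcal O_{\mathcal D}(\mathcal D)$, and $du$ is the connecting map of
$$0\to\mathcal O\to\mathcal O(\mathcal D)\to\mathcal O_{\mathcal D}(\mathcal D)\to0$$
(see [ACGH], IV.2). So $\mathcal P/\mathcal O_Y$ is quasi-isomorphic to $\mathcal Q$. In characteristic zero, symmetric powers of complexes of vector bundles preserve quasi-isomorphisms. By the exact sequence
$$0\to S^{e-1}\mathcal P\to S^e\mathcal P\to S^e(\mathcal P/\mathcal O_Y)\to0,\tag{2.2}$$
it suffices to prove that $\mathbb H^q(S^s\mathcal P\otimes S_\eta)=0$ for $q>e$ and $s\in\{e-1,e\}$.

Now $S^s\mathcal P$ is a direct summand of $\mathcal P^{\otimes s}$, and
$$\mathbb H^q(\mathcal P^{\otimes s}\otimes S_\eta)=H^q\big(Y\times C^s,\ S_\eta(\mathcal D_1+\dots+\mathcal D_s)\big),$$
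where $\mathcal D_i$ is the universal divisor for the $i$-th factor. Let $\mathcal R^b$ be the $b$-th direct image of this line bundle on $C^s$. On the fibre over $E\in C^s$ the line bundle is $S_{\eta(E)}$. By (1.1), $\mathcal R^b$ is supported where
$$S^{k-b}H^0(\eta(E))\otimes\textstyle\bigwedge^bH^1(\eta(E))\neq0 .$$
By the Leray spectral sequence we only need $\dim\operatorname{Supp}\mathcal R^b\le e-b$ whenever $\mathcal R^b\ne0$. This is clear for $b=0$, so let $b\ge1$.

Suppose $h^1(\eta)\le e$. The variety of pairs $(E,G')$ with $E\le G'\in|K_C\otimes\eta^{-1}|$ is finite over this linear system, so its dimension is at most $e-1$. Over a point $E$ with $h^1(\eta(E))\ge b$, its fibre has dimension at least $b-1$. The bound follows.

Suppose $\eta$ is general of degree at least 2. If $h^0(\eta(E))=0$, then
$$h^1(\eta(E))=g-1-\deg\eta-s<k,$$
so $E$ is not in the support. The line bundles $M$ of a given degree with $h^0(M)\ge1$ and $h^1(M)=b'$ form a locus of dimension at most $\deg M-h^0(M)+1=g-b'$. By Kleiman's transversality theorem, its preimage under $E\mapsto\eta(E)$ has dimension at most $s-b'$. Taking $b'\ge b$ gives the bound. ⋄

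Next we describe the homology of $\mathcal B$. Put
$$\mathcal E=S^jU^*\otimes\det U^*\otimes(\Theta\otimes P)|_W .$$
This is a vector bundle of rank $r-k$ on $W$.

**Lemma 2.3.**

*(i) $\mathcal H_0=\Omega_{Z/W}\otimes N$, and $u_*\mathcal H_0=\mathcal E$.*

*(ii) $R^1u_*\mathcal H_i=0$ for $i=0,1,2$.*

*(iii) If $W$ is smooth, then $u_*\mathcal H_1=\mathcal K\otimes\mathcal E$, where $\mathcal K$ is the kernel of the Petri map $U\otimes R^*\to V\otimes\mathcal O_W$.*

*Proof.* We work over $\mathcal U$, with $\Theta$ and $P$ trivialized. The conormal sequence of $u^{-1}(\mathcal U)\subset\mathcal U\times\mathbb P^1$ is
$$0\to\mathcal O(-1)^n\xrightarrow{(\varphi,\tau)}(V\otimes\mathcal O)\oplus\Omega_{\mathbb P^1}\to\Omega_Y\to0 .$$
It gives a quasi-isomorphism
$$[\mathcal O(-1)^n\xrightarrow{\tau}\Omega_{\mathbb P^1}]\longrightarrow[V\otimes\mathcal O\xrightarrow{du^*}\Omega_Y].\tag{$*$}$$
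In an affine coordinate $t$ on $\mathbb P^1$, the equations of $Y$ are $a_i+tb_i$, where $a_i,b_i$ are the entries of $\mu$. The map $\tau$ sends the $i$-th generator to $b_i\,dt$. Together with (1.5), this proves (i).

Let $\mathcal C$ be the Koszul complex of $\tau$, with terms $\bigwedge^i(\mathcal O(1)^n)\otimes\Omega_{\mathbb P^1}$. We claim that
$$H_i(\mathcal C)\otimes N\cong\mathcal H_i\qquad(i\le2).$$
For $i=0$ this follows from $(*)$.

For $i=1$, the map $\varphi$ identifies the cycles, and we compare the boundaries near a point of $Z$. There the images $\varphi_1,\dots,\varphi_n$ of the generators are independent. Complete them to a frame of $V\otimes\mathcal O$ by $\psi_1,\dots,\psi_{k-1}$. Then $dt$ and the $du^*\psi_l$ form a frame of $\Omega_Y$, and $du^*\varphi_i=-b_i\,dt$. Cramer's rule sends
$$\varphi_i\wedge\varphi_l\wedge\psi_1\wedge\dots\wedge\psi_{k-1}\longmapsto\pm(b_l\varphi_i-b_i\varphi_l),$$
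and it kills the other basis vectors of $\bigwedge^{k+1}V$. These are exactly the Koszul boundaries.

For $i=2$, dualize $(*)$ and take the $e$-th symmetric power. This identifies $\operatorname{coker}(B_3\to B_2)$ with the corresponding cokernel of $\mathcal C\otimes N$. In both complexes the second homology is the torsion subsheaf of this cokernel. The claim follows.

On $\mathcal U\times\mathbb P^1$ consider the sequence
$$0\to\mathcal O(-1)^n\to\mathcal O^{2n}\to\mathcal O(1)^n\to0 .$$
The entries of $\mu$ define a map $\mathcal O^{2n}\to\mathcal O$. Its restriction to $\mathcal O(-1)^n$ is the regular sequence defining $Y$, and on $Y$ it induces $\tau\otimes\mathcal O(2)$. So its Koszul complex is quasi-isomorphic to $\mathcal C\otimes\mathcal O(2)$.

Let $H_i(\mu)$ be the Koszul homology on $\mathcal U$ of the entries of $\mu$; it is an $\mathcal O_W$-module. By flatness and (1.5),
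$$\mathcal H_i\cong H_i(\mu)\boxtimes\mathcal O_{\mathbb P^1}(j)\qquad(i\le2).$$
Since $j\ge0$, this proves (ii).

If $W$ is smooth, $H_1(\mu)$ is the kernel of $\mathcal O_W^{2n}\to\mathcal I_W/\mathcal I_W^2\subset V\otimes\mathcal O_W$, which is $\mathcal K$. It remains to glue the local isomorphisms. The boundaries in $B_1$ vanish on $Z$, so there is a global map $\mathcal H_1\otimes N^{-1}\to V\otimes\mathcal O_Z$. Under our local identifications it is the globally defined composition
$$u^*\mathcal K\otimes\Omega_{Z/W}\to\big(u^*U/\mathcal O(-1)\big)\otimes u^*R^*\otimes\Omega_{Z/W}=\mathcal O(-1)\otimes u^*R^*\to V\otimes\mathcal O_Z .$$
Both arrows are injective, because the Petri map is injective on $\mathcal O(-1)\otimes u^*R^*$. Hence $\mathcal H_1\cong u^*\mathcal K\otimes\mathcal H_0$, which gives (iii). ⋄

**Theorem 2.4.** *Under either hypothesis of Proposition 2.1 there is an exact sequence*
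$$0\to H^1(W,u_*\mathcal H_1)\to K_{r-k,1}(C,L)^*\to H^0(W,\mathcal E)\to0 .$$

*Proof.* Use the spectral sequence $H^q(Y,\mathcal H_i)\Rightarrow\mathbb H^{q-i}(\mathcal B)$. Its terms vanish for $q\ge3$, since $\dim Z\le2$. For $i\le2$ they equal $H^q(W,u_*\mathcal H_i)$ by Lemma 2.3, so they also vanish for $q=2$. Thus only $H^0(\mathcal H_0)$ and $H^1(\mathcal H_1)$ contribute to $\mathbb H^0(\mathcal B)$, and both survive. Now apply Proposition 2.1. ⋄

*Proof of part (a) of the Theorem.* Theorem 2.4 applies, by Lemma 1.6 or by the generality of $L$. As $W$ is finite, the first term is zero and the last has dimension $m(r-k)$. ⋄

*Proof of part (c) of the Theorem.* Theorem 2.4 applies by Lemma 1.6. Let $\Gamma$ be the normalization of a one-dimensional component of $W_{\rm red}$. Let $\gamma$ be its genus, and put $\delta=\theta\cdot\Gamma>0$ and $a=\deg U^*|_\Gamma$.

All the pencils are base point free, so $U\to\mathcal L$ is surjective on $\Gamma\times C$. Hence $c_2(U^*\otimes\mathcal L)=0$. By Grothendieck–Riemann–Roch, $c_1(\mathcal L)^2=-2\delta$, and we obtain
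$$ka=2\delta .$$
So $\mathcal E|_\Gamma$ has slope $(j+2)a/2+\delta=(r+1)\delta/k$. By Riemann–Roch on $W$, the right side of (c) equals $\chi(W,\mathcal E)$. The inequality follows from Theorem 2.4.

Equality holds as soon as $H^1(\mathcal H_0)=H^1(\mathcal H_1)=0$. Since $\mathcal O(1)$ is ample on $Y$, this is the case for all $L$ of large degree, by Fujita's vanishing theorem.

Now let $W$ be smooth and $d\ge2g^2$, so that $j\ge2g(g-1)$. We bound minimal Harder–Narasimhan slopes on each $\Gamma$.

The class $kg\,c_1(\mathcal O(1))-u^*\theta$ is nef on $Y$ (see [P]). Indeed, its pull-back to $C^k$ is the sum of the pull-backs of $\theta$ under the maps $x_i-x_l$, $i<l$. A line subbundle of $U|_\Gamma$ of degree $-\iota$ defines a curve in $Z$ on which $\mathcal O(1)$ has degree $\iota$, so $kg\,\iota\ge\delta$. Therefore
$$\mu_{\min}(U^*)\ge\frac{a}{2g},\qquad\text{and so}\qquad \mu_{\min}(\mathcal E)>(g-1)a .$$

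On $\Gamma$ we have the exact sequence
$$0\to\mathcal K\to U\otimes R^*\to V\otimes\mathcal O_\Gamma\to\omega_\Gamma\to0 .$$
Since $\deg R=\delta-a$, it gives $\deg\mathcal K=2\gamma-2-(g-1)a$.

Evaluation at $2g$ points of $C$ embeds $U$ and $R^*=\pi_*(K_C\otimes\mathcal L^{-1})$ in sums of line bundles of degree zero. So every subsheaf of $\mathcal K$ has degree at most $0$. It follows that $2\gamma-2\le(g-1)a$, and that $\mu_{\min}(\mathcal K)\ge\deg\mathcal K$ if $\mathcal K\ne0$.

Hence $\mathcal E$ and, if nonzero, $\mathcal K\otimes\mathcal E$ have minimal slope greater than $2\gamma-2$. Their $H^1$ vanish, and Lemma 2.3 concludes the proof. ⋄

## 3 - Conclusions

We now relate the count to the scrolls. Let $d\ge2g+k+1$ and $p=r-k\ge2$. Write $I_2$ for the space of quadrics containing $C$, so that $K_{p,1}(C,L)$ is the space of Koszul cycles in $\bigwedge^{p-1}H\otimes I_2$.

Elements of $H^*$ act on Koszul cohomology by contraction. The duality of Proposition 1.2 respects this action up to sign, because the action records the linear part of the differentials of the minimal resolution.

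Let $A\in W$ and let $D=x_1+\dots+x_k\in|A|$ be reduced. Evaluating sections of $\mathcal H_0$ at $D$ gives a linear form $\lambda_D$ on $K_{k-1,1}(C,K_C;L)$, that is, a syzygy $\sigma_D\in K_{p,1}(C,L)$.

**Lemma 3.1.** *The syzygy $\sigma_D$ lies in $K_{p,1}(X_A)$.*

*Proof.* Regard the $x_i$ as vectors in $H^*$. By the description following Proposition 1.2, there are constants $c_i$ such that
$$\lambda_D(z)=\sum_i c_i\,\big\langle x_1\wedge\dots\widehat{x_i}\dots\wedge x_k,\ z(x_i)\big\rangle .$$
Let $z'\in\bigwedge^kH\otimes H^0(K_C\otimes L)$ be a cycle, and let $z$ be its contraction with $x_l$. The terms with $i\ne l$ vanish because $x_l$ is repeated. The term with $i=l$ vanishes because $z'(x_l)\in\bigwedge^kH^0(L(-x_l))$.

So $\sigma_D$ is killed by contraction with each $x_l$. This means that
$$\sigma_D\in\textstyle\bigwedge^{p-1}F\otimes I_2,\qquad F=H^0(L(-D)),\qquad \dim F=p+1 .$$

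The rest is the known description of syzygies of minimal rank (see [B]). Let $\ell_0,\dots,\ell_p$ be a basis of $F$. By exactness of the Koszul complex of the $\ell_i$, there are $\ell_0',\dots,\ell_p'\in H$ such that the quadrics occurring in $\sigma_D$ are $\pm(\ell_i\ell_l'-\ell_l\ell_i')$. These vanish on $C$, so $f=\ell_i'/\ell_i$ is a rational function on $C$ independent of $i$.

We have $fF\subset H$, and $L(-D)$ is base point free, so $f\in H^0(\mathcal O_C(D))$. Thus these quadrics lie in the span of the $2\times2$ minors of the multiplication matrix $H^0(A)\otimes H^0(L\otimes A^{-1})\to H$, which defines $X_A$. ⋄

*Proof of part (b) of the Theorem.* By Theorem 2.4,
$$K_{p,1}(C,L)\cong\bigoplus_{A\in W}H^0\big(|A|,\mathcal O(p-1)\big)^* .$$
The summand of $A$ is spanned by the $\sigma_D$ with $D\in|A|$ reduced. By Lemma 3.1 it is contained in $K_{p,1}(X_A)$, and both spaces have dimension $p$. ⋄

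*Proof of the Corollary.* If $W$ is finite, use part (a). It remains to see that two distinct pencils $A,A'$ force $\kappa_{p,1}>p$.

The contraction map
$$K_{p,1}(X_A)\otimes\textstyle\bigwedge^{p-1}H^*\to I_2(X_A)$$
is surjective. Indeed, the dual of the Eagon–Northcott resolution of $X_A$ resolves its canonical module $\omega$, and the transpose of our map is the inclusion $\operatorname{Tor}_{p-1}(\omega,\mathbb C)\subset\bigwedge^{p-1}H\otimes\operatorname{Tor}_0(\omega,\mathbb C)$ of the linear strand. So $K_{p,1}(X_A)$ determines $X_A$.

A scroll of degree $p+1\ge3$ has only one ruling, so $X_A$ determines $A$. Hence $K_{p,1}(X_A)\ne K_{p,1}(X_{A'})$, and $\kappa_{p,1}>p$. ⋄

The bound in part (a) cannot be lowered:

**Proposition 3.2.** *Let $C$ be general of genus 6, so that $k=4$ and $m=5$. Let $A\in W$ and $L=K_C^2\otimes A^{-1}$. Then $d=2g+k$ and $\kappa_{r-k,1}\ge54$, while $m(r-k)=30$.*

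*Proof.* Here $e=1$, $h^0(\eta)=3$ and $h^1(\eta)=2$. The locus $Z$ has the expected codimension, so $\mathcal B$ resolves $\mathcal H_0$. Thus $\mathbb H^{-1}(\mathcal B)=0$ and $\dim\mathbb H^0(\mathcal B)=30$. By (1.1), $h^2(S_\eta)=6$ and $h^q(S_\eta)=0$ for $q\ge3$.

Let $\Delta\subset C\times C$ be the diagonal. As $A$ is a base point free pencil, the direct images of $(\mathcal O\boxtimes\eta)(\Delta)$ on the first factor are $H^0(\eta)\otimes\mathcal O_C$ and $A$. In the notation of Proposition 2.1, with $s=1$, this gives $\mathcal R^1=S^3H^0(\eta)\otimes A$ and $\mathcal R^b=0$ for $b\ge2$. Hence
$$\dim\mathbb H^2(\mathcal P\otimes S_\eta)=10\,h^1(A)=30,\qquad\mathbb H^3(\mathcal P\otimes S_\eta)=0 .$$
By (2.2), $\dim\mathbb H^2(\mathcal Q\otimes S_\eta)\ge24$ and $\mathbb H^3(\mathcal Q\otimes S_\eta)=0$. Now apply (1.4). ⋄

**Remark 3.3.** The hypothesis $k\le g-2$ is also needed. By [LLP], a general curve of genus 4 with $L=K_C^2$ has $\kappa_{5,1}=20$, while $m(r-k)=10$.

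**Remark 3.4.** A general curve of non-maximal gonality has $m=1$, and part (a) gives back the value found in [K1]. For a general curve of genus $2k-2$, $m$ is the Catalan number $\frac1k\binom{2k-2}{k-1}$, in agreement with [LLP], Theorem 1.1.

For a smooth plane curve of degree $k+1\ge5$ we have $W\cong C$ and $\theta\cdot[W]=g$. Part (c) then gives
$$\kappa_{r-k,1}=(r-k)\Big(\frac{(r+1)(k-1)}2+1-g\Big)\qquad\text{for }d\ge2g^2 .$$
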